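# A Sharp Threshold for the Parallel Complexity of Non-Linear Preferential Attachment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Preferential attachment adds nodes one at a time and links each to $\ell$ different earlier nodes, chosen with probability proportional to a function $f$ of their degree. Although this rule is sequential, parallel generators are known for $f(d)=d^\alpha$.

We show that the general model is inherently sequential. For every $\ell\ge2$ there is a fixed, easily computed function $f(d)=(1+o(1))\,d$ for which no algorithm of polylogarithmic depth and polynomial work samples the graph, even very roughly, unless $\mathsf P\subseteq\mathsf{RNC}$.

We also determine where this hardness begins. Consider the functions $1\le f(d)=O(d^\alpha)$ that change by a bounded factor when the degree changes by a bounded factor. If $\alpha\le2/3$, each of them has an exact generator of polylogarithmic depth for all seed graphs. For every $\alpha>2/3$, one of them is hard. Finally, for $\ell=1$ we give an exact generator of polylogarithmic depth and near-linear work for every positive $f$.

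## 1 Introduction

Random graphs serve as null models and as benchmark inputs. Preferential attachment, in its linear [4] and non-linear [12] forms, is the best known rule for growing them. Every edge changes the distribution of all later edges, and the rule has therefore been called inherently serial [11]. A series of algorithms has refuted this for particular attachment functions. It remained unclear whether there is ever a real obstruction.

We answer this question for the general model of Allendorf, Meyer, Penschuck and Tran [1].

**Definition 1 (Preferential attachment).** Fix an integer $\ell\ge1$ and a *kernel* $f\colon\mathbb N_0\to\mathbb R_{>0}$. The input is a simple *seed graph* $G_0$ on $n_0\ge\ell$ nodes and a number $N$. Each of $N$ steps draws $\ell$ *hosts* one after another and joins a new node to them. Each draw selects, among the nodes not yet drawn in this step, a node of degree $d$ with probability proportional to $f(d)$. The result $G_N$ has $n=n_0+N$ nodes.

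This is the distribution obtained by rejecting duplicate hosts, as in [1]. The following class contains all polynomial kernels and requires no monotonicity.

**Definition 2.** A kernel is *doubling with exponent $\alpha$* if there is a constant $C$ such that $1\le f(d)\le C(d+1)^\alpha$ for all $d$, and $f(d)\le Cf(d')$ whenever $\frac12\le\frac{d+1}{d'+1}\le2$.

### Related Work

Linear preferential attachment can be generated in linear time [5], without communication [19], and on the fly [7]. Machta and Machta [15] gave parallel algorithms for $\ell=1$ and $f(d)=d^\alpha$ with $\alpha\ge0$. By an approximate analysis and by simulation they found logarithmically many rounds or fewer, and concluded that such networks have little history dependence.

Allendorf et al. [1] obtain expected time $O((\sqrt N+N/\mathcal P)\log\mathcal P)$ on $\mathcal P$ processors for $f(d)=d^\alpha$, provided that $\alpha\le1$ or $N=\omega(n_0)$. Their algorithm for general kernels is I/O-efficient but sequential.

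Completeness results are known for other growth models, including diffusion-limited aggregation [16] and its internal variant [17]. They concern the outcome produced by *given* random choices, so they do not exclude a different way of sampling the same distribution. Depth lower bounds for sampling itself are known in oracle models [2]. We know of no earlier hardness result for sampling preferential attachment.

Several of our tools are borrowed. Storing bits in the phases of oscillators goes back to the parametron [9], and our gate has the form of a Lai–Massey round [13]. Liu and Yin [14] parallelize Markov chains by fixed-point iteration with shared randomness, under a bounded-influence condition that we do not assume. The continuous-time embedding [3, 18] and the scale $\sum_j1/f(j)$ for degrees (see, e.g., [6]) are standard.

### Our contribution

In Section 2, we prove that sampling $G_N$ is $\mathsf P$-hard for every $\ell\ge2$ (Theorem 4). The kernel is fixed, and only $G_0$ and $N$ vary. It can be chosen doubling with any exponent $\alpha>2/3$. It can also be chosen as $(1+o(1))d^\alpha$ for any rational $\alpha>4/5$, which includes a vanishing perturbation of the Barabási–Albert rule. The result excludes every sampler, even one with total variation error $1-1/\mathrm{poly}(n)$.

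In Section 3, we give an exact generator of expected depth $\tilde O(1+n^{3\alpha-2})$ and polynomial work for all doubling kernels with exponent $\alpha<1$ (Theorem 8). Together, the two results give a sharp threshold:

> Let $\ell\ge2$ and assume $\mathsf P\not\subseteq\mathsf{RNC}$. All doubling kernels with exponent $\alpha$ can be sampled in polylogarithmic depth and polynomial work if and only if $\alpha\le2/3$.

The exponent has a simple explanation. Suppose the total weight is about $n$. During $n$ steps, a node of weight $n^\alpha$ gains about $n^\alpha$ edges, with fluctuation $n^{\alpha/2}$. It loses about $n^{2\alpha-1}$ edges because duplicates are rejected, and this loss depends on the weights of the other nodes. The loss exceeds the fluctuation exactly when $\alpha>2/3$, and it can then carry information between nodes.

In Section 4, we show that the condition $\ell\ge2$ is necessary. For $\ell=1$, every kernel can be sampled in expected depth $O(\log^3n)$ and work $O(n\log^3n)$ (Theorem 10).

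### Preliminaries and notation

We use a randomized PRAM that can look up values of $f$. Our algorithms count arithmetic on weights and draws of uniform or exponential variables at unit cost. If the values of $f$ are rationals of polylogarithmic length, all choices in Section 3 have rational probabilities. That algorithm then runs on random bits with polylogarithmic overhead in depth. The lower bound and the threshold refer to this bit model.

Constants may depend on $\ell$, $\alpha$ and $C$, and $\tilde O$ hides polylogarithmic factors. Other notation is local to its section. We use two known results.

- Evaluating a circuit of two-input NAND gates with fan-out at most two is $\mathsf P$-complete [10].
- Let $(M_i)$ be a martingale with $M_0=0$, increments bounded by $b$ in absolute value, and conditional variances summing to at most $V$. Freedman's inequality [8] states that $\Pr[\max_i|M_i|\ge t]\le2\exp(-t^2/(2V+2bt/3))$.

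## 2 Lower Bound

In this section, we fix $\ell\ge2$ and make the attachment process evaluate a circuit. The kernel carries small periodic ripples, so the weight of a high-degree node oscillates as its degree grows. Nodes whose weights oscillate in phase gain edges slightly faster than nodes that are out of phase. We use this effect as a gate.

### 2.1 Interaction between hosts

Let $\kappa=(\ell-1)/2>0$.

**Lemma 1.** Suppose the first draw of a step selects each node $u$ with probability $p_u\le p\le1/(2\ell)$. Put $q=\sum_up_u^2$ and $\gamma=\ell(1+\kappa q)$. Then node $v$ becomes a host with probability
$$\gamma\,p_v\bigl(1-\kappa p_v+O(p^2)\bigr).$$

*Proof.* Let $U_1,\dots,U_{j-1}$ be independent with distribution $(p_u)$. Let $\mathcal E$ be the event that they differ from each other and from $v$. The probability that $v$ is the $j$-th host is
$$p_v\,\mathbb E\Bigl[\mathbf 1_{\mathcal E}\prod_{i<j}(1-p_{U_1}-\dots-p_{U_i})^{-1}\Bigr].$$
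The product equals $1+\sum_{i<j}(j-i)p_{U_i}+O(p^2)$. Any two of the coincidences forbidden by $\mathcal E$ occur together with probability $O(p^2)$. Hence $\Pr[\mathcal E]=1-(j-1)p_v-\binom{j-1}2q+O(p^2)$, and the expectation is $1+(j-1)(q-p_v)+O(p^2)$. Summing over $j\le\ell$ and using $q\le p$ gives the claim. ∎

### 2.2 Register programs

A *register* $u$ holds a value $X_u\in\mathbb Z_4$. The *instruction* $(u,v,c)$, with $u\ne v$ and $c\in\{0,1,2,3\}$, adds $2$ to both $X_u$ and $X_v$ if $X_u-X_v\equiv c$. Otherwise it adds $1$ to both. A *program of size $R$* has $R$ registers with initial values in $\{0,1\}$ and at most $R$ instructions. Each register may occur in at most $72$ instructions.

**Lemma 2.** A NAND circuit with fan-out at most two and $s$ gates and inputs can be translated in $\mathsf{NC}$ into a program with at most $4s$ registers and $60s$ instructions. At the end, the value of every gate is held in a designated register.

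*Proof.* Instructions on $(u,v)$ preserve $X_u-X_v$. Given $h\colon\mathbb Z_4\to\mathbb Z_4$, let $b=-\sum_ch(c)$, and execute each $(u,v,c)$ exactly $(h(c)+b)\bmod4$ times. These at most $12$ instructions add $h(X_u-X_v)$ to both registers. So if the possible values of the pair have distinct differences, we can add any function of the pair to both. Call this a *move*.

Suppose $u$ holds a bit $x$, and let $m\in\{1,2\}$. A move with a fresh zero register turns $(x,0)$ into $((1+m)x,\,mx)$. Since $1+m\not\equiv0$, a move with a second fresh register restores $X_u=x$. We have thus copied $mx$.

For a gate with inputs $x$ and $y$, copy $x$ and $2y$. The four possible differences $x-2y$ are distinct, so one more move turns the first copy into $\mathrm{NAND}(x,y)$. We treat the gates in topological order. Each gate costs five moves and four registers, and each register takes part in at most six moves. ∎

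The *schedule* of a register lists a pair $(t,c)$ for each instruction $t\in\{1,\dots,R\}$ in which it occurs. Here $c$ is the constant of the instruction if the register is its first operand, and $c=0$ otherwise. We encode schedules as numbers below $(4R+1)^{72}$. Invalid codes denote the empty schedule.

### 2.3 The kernel and the seed graph

Let $\alpha$ be rational. We choose a large integer $\beta$ and then a large integer $R_1$, and define scales $D_j=R_j^\beta$ and $R_{j+1}=2D_j$. The kernel is a perturbation of one of two base functions:

- **(A)** for $2/3<\alpha<1$, let $g(d)=\max\{1,\ \max_jD_j^\alpha\min(1,d/D_j)\}$;
- **(B)** for $\alpha>4/5$, let $g(d)=\max\{1,d^\alpha\}$.

In case (A), $g$ is non-decreasing, unbounded and 1-Lipschitz. For $d\ge1$ it is at most $d^\alpha$, and $g(d)/d$ is non-increasing. In particular, $g$ is doubling with exponent $\alpha$.

We set $f=\lceil g\rceil$ outside one *window* per scale, which is contained in $[D_j,2D_j)$. Fix a scale and write $R=R_j$ and $D=D_j$. All earlier windows lie below $R$. Let $\eta=R^{-6}$. Let $k=\eta^{-3}\lceil D^{1-\alpha}\rceil$ in case (A), and $k=\eta^{-3}$ in case (B). Define
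$$F=\lceil g(D)\rceil,\qquad H=Rk,\qquad K=H+\frac{D\lceil g(H)\rceil}F,\qquad\lambda=\frac{\kappa\eta^2k}{K^2},$$
$$Q=\lceil3/\lambda\rceil,\qquad L=Q/\eta^4,\qquad N=\lceil K\rceil LQR^2,\qquad Z=LQR^3.$$
Each register will be represented by $k$ nodes of weight about $F$. The total weight will be about $KF$, and one unit of a register's value will correspond to $L$ edges.

**Ripples.** Let $a$ be the 4-periodic function that interpolates linearly between $a(0)=0$, $a(\frac14)=1$, $a(\frac34)=-1$, $a(1)=0$ and $a(4)=0$. *Stage $t$* is the interval $[4Qt,4Q(t+1))$. For a schedule $s$, define $A_s\colon\mathbb R\to[-1,1]$ by
$$A_s(z)=\begin{cases}a(z-c)&\text{if $z$ lies in stage $t$ and $s$ lists $(t,c)$,}\\0&\text{otherwise.}\end{cases}$$
This function is 4-Lipschitz. Since $a(1-z)=-a(z)$ on $[0,1]$, the sum of $A_s(i/L)$ over any interval of integers $i$ is $O(L)$.

**The window.** The window consists of the $\omega=(4R+1)^{72}Z$ degrees starting at $D$. The *tape* of schedule $s$ consists of the degrees $D+sZ+i$ with $0\le i<Z$. A node of such a degree has *position* $z=i/L$, and we set
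$$f(D+sZ+i)=\frac F{1+\eta A_s(i/L)}.$$

**Size of the parameters.** Write $x\lesssim y$ if $x\le R^{O(1)}y$ with an exponent independent of $\beta$. In case (A) we have $g(H)\le R+HD^{\alpha-1}$. So in both cases $g(H)\lesssim1$ and $K\lesssim1+D^{1-\alpha}$. Therefore
$$H+N+\omega\ \lesssim\ \frac{K^5}{k^2}\ \lesssim\ \begin{cases}D^{3-3\alpha}&\text{in case (A),}\\1+D^{5-5\alpha}&\text{in case (B).}\end{cases}$$
Both exponents are below $1$. This is where we use $\alpha>2/3$ and $\alpha>4/5$.

In particular, $H+N+1<D$ for large $\beta$. Let $\sigma=1+\max_{d\le H+N}|f(d+1)-f(d)|$. Then $\sigma\lesssim1$. For $\alpha\le1$ this holds because $g$ is 1-Lipschitz and the earlier windows lie below $R$. For $\alpha>1$ it holds because $H+N\lesssim1$. We may thus choose $\beta$ so that at every scale
$$\sigma\,(H+N+\omega)\le\eta D.\tag{1}$$
It follows that $f=(1+o(1))g$. The value $f(d)$ is rational and computable in time polynomial in $\log d$.

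**The seed graph.** Take a program of size $R$. For a register with schedule $s$ and initial value $X$, we create $k$ *hubs* of degree $D+sZ+XL$. These start at position $X$ on tape $s$. A hub of degree $d$ is joined to the first $d$ nodes of a common list of further nodes, which is as long as the largest hub degree. The graph is simple and has $O(D)$ nodes.

Call all nodes other than the $H$ hubs *light*, including those added later. Define
$$K_i=H+\frac{\text{total weight of the light nodes after $i$ steps}}F.$$
Initially, $D$ light nodes have degree $H$, and at most $\omega$ others have weight $O(f(H))$ each. Light degrees never exceed $H+N$, so each step changes the light weight by $O(\sigma)$. By (1), every run satisfies
$$K_i=(1+O(\eta))K\qquad\text{and}\qquad\sum_{i<N}|K_{i+1}-K_i|=O(\eta K).\tag{2}$$

### 2.4 Simulation

**Lemma 3.** With probability at least $1-e^{-R}$, all hubs are on their tapes in $G_N$, and there is a real number $\tau$ with the following property. For every hub $w$, the number $z_w-\tau$ is within $1/10$ of an integer that is congruent modulo $4$ to the final value of its register. Here $z_w$ is the position of $w$.

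*Proof.* We stop the process if a hub leaves its tape. Write $A_w$ for the ripple function of hub $w$, and $y_w=\eta A_w(z_w)$. Sums over $w'$ run over all hubs unless stated otherwise.

*Step 1: Drift.* Consider the state after $i$ steps. Let $W$ be the total weight and $x=F/W$. Hub $w$ has weight $F/(1+y_w)$, so $W/F=K_i-\sum_{w'}y_{w'}+O(\eta^2H)$. Using (2) and $H\le K$, we get $x=\Theta(1/K)$ and
$$x-\frac1{K_i}=\frac1{K^2}\sum_{w'}y_{w'}+O\Bigl(\frac{\eta^2H}{K^2}\Bigr).\tag{3}$$

Define a *corrected position* $\varphi_w$, initially equal to $z_w$. If $w$ is a host in step $i+1$, then $\varphi_w$ increases by $(1+(1-\kappa/K_i)y_w)/L$. The values $y_w/L$ at the successive degrees of $w$ have partial sums $O(\eta)$. By (2), the factors $1-\kappa/K_i$ are bounded and have bounded total variation. Summation by parts gives
$$\varphi_w=z_w+O(\eta)\tag{4}$$
at all times.

All weights are $O(F)$, so Lemma 1 applies with $p=O(1/K)$. The expected increase of $\varphi_w$ is
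$$\frac{\gamma x}{L(1+y_w)}\Bigl(1-\frac{\kappa x}{1+y_w}+O(K^{-2})\Bigr)\Bigl(1+y_w-\frac{\kappa y_w}{K_i}\Bigr)=\delta_i\Bigl(1+\frac{\kappa y_w}{1+y_w}\Bigl(x-\frac1{K_i}\Bigr)+O(K^{-2})\Bigr).$$
Here $\delta_i=\gamma x(1-\kappa x)/L=\Theta(1/(KL))$ is the same for all hubs. Since $k\ge\eta^{-3}$, we have $K^{-2}=O(\lambda\eta)$. By (3), the expected increase therefore equals
$$\delta_i\Bigl(1+\frac\lambda kA_w(z_w)\sum_{w'}A_{w'}(z_{w'})+O(\lambda\eta R)\Bigr).\tag{5}$$

*Step 2: Noise.* Let $M_w$ be the martingale formed by the increments of $\varphi_w$ minus their conditional means. Its increments are $O(1/L)$. Its conditional variances sum to $O(N/(KL^2))=O(\eta^4R^2)$. By Freedman's inequality, $\max|M_w|\ge\eta$ has probability $\exp(-\Omega(R^{10}))$. So with probability at least $1-e^{-R}$, we have $|M_w|\le\eta$ throughout for all hubs. We assume this from now on. The rest of the proof is deterministic.

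Let $\tau_i=\sum_{j<i}\delta_j$. Let $\theta_w(\tau_i)$ be the value of $\varphi_w-M_w-\tau_i$ after $i$ steps, and interpolate linearly. By (4), the position after $i$ steps satisfies $z_w=\tau+\theta_w(\tau)+O(\eta)$ for all $\tau\in[\tau_i,\tau_{i+1}]$. As the ripples are Lipschitz, (5) becomes
$$\theta_w'(\tau)=\frac\lambda kA_w(\tau+\theta_w)\sum_{w'}A_{w'}(\tau+\theta_{w'})+O(\lambda\eta R).\tag{6}$$
In particular, $\theta_w'=O(\lambda R)$. Since $\tau=O(QR^2)$ and $\lambda Q=O(1)$, this gives $\theta_w=O(R^3)$.

All positions are thus $O(QR^2)$, whereas a tape has length $QR^3$. So no hub leaves its tape, and the process is not stopped. Moreover, $\tau_N=\Theta(QR^2)$ lies beyond the last stage.

*Step 3: Averaging.* For each register $u$, define a continuous target $\xi_u(\tau)$ that starts at its initial value. If $u$ is an operand of instruction $t$, then $\xi_u$ rises linearly during stage $t$ by the amount, $1$ or $2$, that the instruction adds. Otherwise it is constant. At stage boundaries, $\xi_u$ is an integer congruent to $X_u$. During a stage, the targets of the two operands differ by a constant integer.

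We claim that $|\theta_w-\xi_u|\le R^{-2}$ on $[0,\tau_N]$ for every hub $w$ of every register $u$. The difference is initially zero. Suppose that the claim holds on $[0,\tau^*]$. We show that the difference at $\tau^*$ is then $O(R^{-3})$, which proves the claim by continuity.

Cut $[0,\tau^*]$ into *periods* $[4m,4m+4]$. Call a period exceptional if it is incomplete or within distance $R^4$ of a stage boundary. There are $O(R^5)$ such periods. Together they change $\theta_w$ and $\xi_u$ by $O(\lambda R^6)=O(\eta)$.

In any other period, all the arguments $\tau+\theta_{w'}$ lie in the same stage as $\tau$, or all lie outside the stages. So only the hubs of the current operands have non-zero ripples. For any other hub, (6) gives an increase of $O(\lambda\eta R)$, while its target is constant.

Now let the current instruction be $(u,v,c)$, and let $w$ belong to $u$ or $v$. Put $c_{w'}=c$ for hubs of $u$ and $c_{w'}=0$ for hubs of $v$. Let $\Gamma(r)=\int_0^4a(z)a(z+r)\,dz$. Each $\theta_{w'}$ varies by only $O(\lambda R)$ during the period. Hence (6) shows that $\theta_w$ increases by
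$$\frac\lambda k\sum_{w'\text{ of }u\text{ or }v}\Gamma\bigl((\theta_{w'}-c_{w'})-(\theta_w-c_w)\bigr)+O(\lambda\eta R),\tag{7}$$
with the values of $\theta$ taken at the start of the period.

We have $\Gamma(0)=1/3$, and $\Gamma(0)-\Gamma(r)=\frac12\int_0^4(a(z)-a(z+r))^2dz=O(r^2)$. For an integer $j\not\equiv0\pmod4$ and small $r$, the product $a(z)a(z+j+r)$ vanishes outside a set of measure $|r|$ per period, on which $a(z)=O(|r|)$. Thus
$$\Gamma(j+r)=\tfrac13\mathbf 1[j\equiv0]+O(r^2).$$
The error is quadratic, which keeps errors from multiplying from stage to stage.

In (7), the argument of $\Gamma$ is within $2R^{-2}$ of $0$ if $w'$ belongs to the same register as $w$. Otherwise it is within $2R^{-2}$ of $\pm(\xi_u-\xi_v-c)$. So (7) equals
$$\tfrac\lambda3\bigl(1+\mathbf 1[\xi_u-\xi_v\equiv c]\bigr)+O(\lambda R^{-4}+\lambda\eta R).$$
Since $1/Q=\lambda/3+O(\lambda^2)$, this is the increase of the target up to the stated error.

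At most $QR$ periods lie in stages, and there are $O(QR^2)$ periods overall. The total error is $O(\eta+R^{-3}+\eta R^3)=O(R^{-3})$, as required. The lemma follows with $\tau=\tau_N$. ∎

This yields the lower bound.

**Theorem 4.** Let $\ell\ge2$. There is a kernel $f$ of each of the following kinds:

(a) doubling with exponent $\alpha$, for any given $\alpha>2/3$;

(b) $f(d)=(1+o(1))d^\alpha$, for any given rational $\alpha>4/5$;

such that $f(d)$ is rational and computable in time polynomial in $\log d$, and the following holds. If an algorithm of polylogarithmic depth and polynomial work samples $G_N$ within total variation distance $1-n^{-O(1)}$ for all $G_0$ and $N$, then $\mathsf P\subseteq\mathsf{RNC}$. The same conclusion holds for an exact sampler whose depth and work are bounded in this way in expectation.

*Proof.* For (a), use case (A) with a rational exponent between $2/3$ and $\min(\alpha,1)$. For (b), use case (B).

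Given a circuit of size $s$, take the first scale with $R\ge60s$. Then $R=s^{O(1)}$. Pad the program of Lemma 2 to size $R$ with unused zero registers. The seed graph and $N$ can be computed in $\mathsf{NC}$, and $n=R^{O(1)}$.

Given a sample, read off the position of one hub per register. Subtract the position of a hub of an unused register, round, and reduce modulo $4$. By Lemma 3, this gives the values of all gates with probability at least $n^{-O(1)}-e^{-R}$, which is $n^{-O(1)}$ for large $R$.

Proposed values can be verified by checking all gates in parallel. Polynomially many parallel runs therefore produce a verified evaluation with probability at least $1/2$. Hence a $\mathsf P$-complete problem lies in $\mathsf{RNC}$.

An exact sampler can be aborted at four times its expected depth or work. This causes total variation error at most $1/2$. ∎

## 3 Parallel Algorithm

In this section, we prove the matching upper bound. Let $f$ be doubling with exponent $\alpha\in[2/3,1)$, which also covers all smaller exponents. The algorithm adds nodes in batches. While describing a batch, we write $n$ for the current number of nodes and assume that it exceeds a large constant. Smaller graphs are extended by single steps.

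### 3.1 Sampling Method

A batch involves the $n$ *old* nodes and $n$ numbered *future* nodes. Let $d_v$ be the degree of an old node $v$, and let $d_v=\ell$ for a future node. Give $v$ the *budget* $b_v=d_v+\lceil\log^2n\rceil$, and define
$$w_v(x)=f(d_v+\min(x,b_v)),\qquad U_v=\max_xw_v(x),\qquad U=\max_vU_v,\qquad W=\sum_vU_v.$$
By doubling, there is $B=\mathrm{polylog}(n)$ such that $w_v\ge U_v/B$ for all nodes and $U_v\le B$ for future nodes. The graph is simple, so $U=O(n^\alpha)$. Also $W\ge2n$. For a large constant $c$, let
$$\varepsilon=n^{2-3\alpha}/\log^cn,\qquad T=\varepsilon n/W\le\varepsilon.$$

Each node $v$ receives points from independent Poisson processes:

- *private points* at rate $U_v$, each with a uniform height in $[0,U_v]$;
- *phase points* with label $j$ at rate $1$, for each $j\in\{0,\dots,\ell-1\}$.

The process has a counter $x_v$ for each node, initially $0$. It also has a *control state* $(i,S)$, initially $(0,\emptyset)$, which records the number of completed steps and the hosts of the current step. A node *exists* if it is old or among the first $i$ future nodes. It is *eligible* if it exists and is not in $S$.

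A private point of $v$ *fires* if its height is at most $w_v(x_v)-1$. A phase point fires if its label is $|S|$. A *hit* is a point that fires at an eligible node $v$. It increments $x_v$ and adds $v$ to $S$. If then $|S|=\ell$, the control state becomes $(\min(i+1,n),\emptyset)$. Thus every eligible node is hit at rate exactly $w_v(x_v)$.

Without phase points, one wrong hit would shift the grouping of all later hits into steps. With them, two runs that disagree about $|S|$ use different random points until they agree again.

### 3.2 ParGenPA

We split the process into two maps on whole trajectories. All decisions use the values just before the point in question.

- $\mathrm{Control}(y)$ takes counter trajectories $y$ and computes a control trajectory. It uses $y_v$ in place of $x_v$ to decide whether a private point fires.
- $\mathrm{Nodes}(i',S')$ takes a control trajectory and computes the counter of each node separately. A node reads its eligibility and the firing label from $(i',S')$, but uses its own counter for private points.

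Each map runs finite automata with $n^{O(\ell)}$ states along the list of points. Prefix composition of the transition tables evaluates it in depth $O(\log n)$ and work $n^{O(\ell)}$.

**Algorithm 1: one batch of ParGenPA**

1. Draw the first $M=\lceil\varepsilon n/2\rceil$ points. Their nodes, heights and labels are i.i.d., and their times are not needed.
2. Set $y\gets0$.
3. Repeat $y\gets\mathrm{Nodes}(\mathrm{Control}(y))$ until $y$ no longer changes.
4. Apply the hits to the graph, up to the first point at which a counter reaches its budget, or else up to point $M$.
5. Draw the $\ell-|S|$ missing hosts of the current step directly.

Batches are repeated until at least $N$ steps are complete, and the first $N$ steps are returned.

**Theorem 5.** ParGenPA samples $G_N$ exactly.

*Proof.* By induction, after $r$ iterations $y$ agrees with the true trajectory $x$ on the first $r$ points. The same induction shows that $x$ is the only fixed point. So line 3 ends with $y=x$ after at most $M+1$ iterations.

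Consider a point before the cut in line 4. Given the past, it hits each eligible node with probability proportional to $f$ of its degree, or it changes nothing. The $n$ future nodes suffice because $M\le n$. Every hit is thus a correct draw of the next host. The cut is a stopping time, and line 5 continues from the state reached with fresh randomness. ∎

To bound the number of iterations, we run both maps on all points in $[0,T]$. All iterates are *adapted*: their values at time $t$ depend only on the points up to $t$.

Let $e_v$ indicate that $v$ is eligible in the true process. Given adapted counters $y$, call a private point of $v$ *disputed* if $e_v=1$ and the point fires for exactly one of $x_v$ and $y_v$. The expected number of disputed points is
$$\operatorname{err}(y)=\mathbb E\int_0^T\sum_ve_v\,|w_v(x_v)-w_v(y_v)|\,dt.$$
We first show that the control state recovers quickly from a dispute.

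**Lemma 6.** Let $y$ be adapted and $(i',S')=\mathrm{Control}(y)$. Then
$$\mathbb E\int_0^T\mathbf 1[S\ne S']\,dt=O(\operatorname{err}(y)/n)\qquad\text{and}\qquad\mathbb E\max_{t\le T}|i-i'|=O(\operatorname{err}(y)).$$

*Proof.* Call a point a *source* if it is disputed or if its node exists in exactly one of the two runs. Only a source can destroy the equality $S=S'$. Let $s<\infty$ be the expected number of sources in $[0,T]$.

Call a point *good* if it is a phase point with label $|S|$ at an old node outside $S\cup S'$. Call it *bad* if its node lies in $S\cup S'$, or if it is a phase point with label $|S'|\ne|S|$. These classes are disjoint. Good points have rate at least $n/2$. Bad points have rate at most $2\ell(U+\ell)+2n\le3n$.

Thinning the good points to rate $n/2$ and padding the bad ones to rate $3n$ gives two independent Poisson processes. So after any stopping time, with probability at least a constant $q>0$, the next $1/n$ units of time contain at least $2\ell$ good points and no bad point.

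Suppose this happens and no source occurs in that interval. Then each private point is a hit in both runs or in neither. While $|S|\ne|S'|$, the difference $|S|-|S'|\bmod\ell$ changes only by increments of one, and it does so at every good point. It thus reaches $0$ within $\ell-1$ good points. From then on, all hits are common to both runs. Within $\ell$ further good points, both complete a step together, and $S=S'=\emptyset$.

Consequently, the time from a source until either $S=S'$ or another source occurs has conditional mean at most $1/(qn)$. This gives
$$\mathbb E\int_0^T\mathbf 1[S\ne S']\,dt\le s/(qn).$$

A point that is a hit in only one run is either a source or occurs while $S\ne S'$. In the latter case, it is a phase point or belongs to a node of $S\cup S'$, and such points have rate $O(n)$. So the expected number of one-sided hits is $O(s)$. Their number bounds $|i-i'|$.

Each future node receives points at rate at most $B+\ell$. Hence $s\le\operatorname{err}(y)+T(B+\ell)\cdot O(s)$. For large $c$, this implies $s\le2\operatorname{err}(y)$. ∎

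Next we bound how much one node amplifies an error. Let $x'=\mathrm{Nodes}(i',S')$, let $e'_v$ indicate eligibility under $(i',S')$, and put
$$\rho_v=e_ve'_v\,|w_v(x_v)-w_v(x'_v)|,\qquad\iota_v=U_v\mathbf 1[e_v\ne e'_v]+2\cdot\mathbf 1[S\ne S'].$$
An error could affect all of the roughly $U_vT$ private points of $v$. The next lemma shows that it affects only about the square root of this number, however irregular $f$ is.

**Lemma 7.** For every node $v$,
$$\mathbb E\int_0^T\rho_v\,dt=O\bigl(B^2\sqrt{U_vT}\bigr)\cdot\mathbb E\int_0^T\iota_v\,dt.$$

*Proof.* Write $I=\mathbb E\int_0^T\iota_v\,dt$. Let $\phi(x)=\sum_{j<x}U_v/w_v(j)$ and $Y=\phi(x_v)-\phi(x'_v)$. The increments of $\phi$ lie in $[1,B]$. We record four facts.

- The counters jump at rates $e_vw_v(x_v)$ and $e'_vw_v(x'_v)$. So $Y$ has drift $U_v(e_v-e'_v)$, whose absolute value is at most $\iota_v$.
- The difference $x_v-x'_v$ changes by at most one at a time. So $Y$ never jumps across $0$, and $|Y|\ge1$ whenever $Y\ne0$.
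- Jumps of only one counter have rate at least $\rho_v$. They change $Y$ by between $1$ and $B$ in absolute value.
- If $Y=0$, then $\rho_v=0$, such jumps have rate at most $\iota_v$, and common jumps leave $Y=0$.

It follows that $|Y|$ has drift at most $B\iota_v$, so $\mathbb E|Y_t|\le BI$ for $t\le T$. Since $\rho_v\le U_v|Y|$, we get $\mathbb E\int\rho_v\le U_vT\cdot BI$. This proves the lemma if $U_vT\le1$.

Otherwise, let $A=B\sqrt{U_vT}\ge B$. Markov's inequality gives
$$\mathbb E\int_0^T\rho_v\mathbf 1[|Y|>A]\,dt\le U_vT\cdot BI/A=\sqrt{U_vT}\,I.$$
Now let $\psi(z)=A(1-e^{-z/A})$ for $z\ge0$. This function is concave and 1-Lipschitz, and $\psi''\le-e^{-2}/A$ on $[0,2A]$. By the four facts and Taylor's formula, the drift of $\psi(|Y|)$ is at most
$$B\iota_v-\frac{\rho_v}{2e^2A}\mathbf 1[|Y|\le A].$$
As $\psi(|Y|)$ starts at $0$ and is non-negative, we obtain $\mathbb E\int\rho_v\mathbf 1[|Y|\le A]\,dt\le2e^2ABI$. Adding the two bounds proves the lemma. ∎

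**Theorem 8.** Fix $\ell\ge1$ and a doubling kernel with exponent $\alpha<1$. For every seed graph, ParGenPA samples $G_N$ in expected depth $\tilde O(1+(n_0+N)^{3\alpha-2})$ and work $(n_0+N)^{O(\ell)}$. For $\alpha\le2/3$, the depth is polylogarithmic.

*Proof.* We first show that an iteration halves the error. We have
$$\operatorname{err}(x')\le\sum_v\mathbb E\int_0^T\bigl(\rho_v+U_v\mathbf 1[e_v\ne e'_v]\bigr)dt.$$
Eligibility differs only at the at most $2\ell$ nodes of $S\triangle S'$ and at $|i-i'|$ future nodes. By Lemmas 6 and 7, $\operatorname{err}(x')$ is at most $O(B^2)\operatorname{err}(y)$ times
$$\bigl(1+\sqrt{UT}\bigr)\frac Un+\bigl(1+\sqrt{BT}\bigr)BT+\frac1n\sum_v\sqrt{U_vT}.$$
The first term is $O(n^{\alpha-1}+n^{3\alpha/2-1}\sqrt\varepsilon)=O(\log^{-c/2}n)$. This term determines the exponent $2/3$. The second term is $O(B^2\varepsilon)$. By Cauchy–Schwarz, the third is at most $\sqrt{2nWT}/n=\sqrt{2\varepsilon}$. For large $c$, we get $\operatorname{err}(x')\le\operatorname{err}(y)/2$.

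The initial error is at most $WT\le n$. So after $r$ iterations, there is a disputed point in $[0,T]$ with probability at most $n2^{-r}$. If there is none, then $\mathrm{Control}(y)$ is the true control trajectory, and the next iterate is $x$.

The interval $[0,T]$ contains the first $M$ points except with probability $e^{-\Omega(\varepsilon n)}$. On these points, the iterates just analyzed coincide with those of Algorithm 1. Since line 3 never needs more than $M+1$ iterations, it takes $O(\log n)$ iterations in expectation. The other lines have depth $O(\log n)$.

It remains to show that a batch makes progress. Node $v$ receives in expectation at most $\varepsilon(U_v+\ell)\le\varepsilon(BC(d_v+1)+\ell)\le b_v/6$ of the $M$ points. By Chernoff's bound, some budget is reached with probability at most $2n\cdot2^{-\log^2n}$.

The sum of $U_v$ over old nodes is at least $n$, and the sum over future nodes is at most $Bn$. Since $U=o(n)$, the eligible nodes always have total weight $\Omega(W/B^2)$. Points arrive at total rate $W+2n\ell=O(W)$. So each point is a hit with conditional probability $\Omega(1/B^2)$.

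With probability at least $1/2$, a batch thus adds $\Omega(\varepsilon n/B^2)$ nodes. Doubling the number of nodes takes $\tilde O(n^{3\alpha-2})$ batches in expectation. Summing over the doublings completes the proof. ∎

## 4 Algorithm for a Single Host

In this section, $\ell=1$ and $f$ is any positive kernel. Call a new node a *child* of its host. We use the continuous-time embedding [3, 18]: a node of degree $d$ waits an independent exponential time of rate $f(d)$ for its next child. The first $N$ arrivals form $G_N$.

We partition all potential new nodes into infinite *chains*.

- A *sibling chain* consists of all children of a seed node, or of all children but the first of a new node. In the latter case, the first child is its *trigger*. Members of sibling chains are called *founders*.
- The *descent chain* of a founder consists of its first child, the first child of that node, and so on. Its trigger is the founder.

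Every new node triggers exactly one chain. The arrival times along a chain are the time of its trigger, or $0$ for the chain of a seed node, plus prefix sums of independent exponential variables with known rates.

**Algorithm 2: ParTreePA**

1. Generate the first child of every seed node.
2. Let $\mathcal C$ consist of the $N$ earliest generated nodes, or of all of them if there are fewer. Discard the rest.
3. Double the generated length of every chain whose last generated member is in $\mathcal C$. Generate the first member of every unstarted chain whose trigger is in $\mathcal C$.
4. If line 3 generated a node, go to line 2. Otherwise, return $\mathcal C$ in order of arrival.

The graph may contain paths of linear length. However, no path of ancestors contains many founders.

**Lemma 9.** Let $m^*$ be the largest number of founders in $G_N$ among a node and its ancestors. Then $\mathbb E\,m^*=O(\log n)$, uniformly in $f$ and $G_0$.

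*Proof.* Number the founders in order of arrival. A founder increases the number of childless new nodes by one, and every other arrival leaves it unchanged. So just after founder $j$ arrives, there are exactly $j$ childless new nodes, including this founder. All of them have degree $1$.

For $j_1<\dots<j_m$, let $\mathcal E(j_1,\dots,j_m)$ be the event that these founders belong to $G_N$ and each is an ancestor of the next. Condition on the history up to founder $j_1$. Permuting the $j_1$ childless nodes in the list of all later hosts preserves the distribution of this list. It also preserves the event $\mathcal E(j_2,\dots,j_m)$. Founder $j_2$ descends from at most one of these nodes. Hence
$$\Pr[\mathcal E(j_1,\dots,j_m)]\le\Pr[\mathcal E(j_2,\dots,j_m)]/j_1.$$
Iterating and summing over all index sequences gives
$$\Pr[m^*\ge m]\le N\,(1+\ln N)^{m-1}/(m-1)!.$$
This is at most $N2^{1-m}$ once $m-1\ge2e(1+\ln N)$. ∎

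**Theorem 10.** For $\ell=1$, every positive kernel and every seed graph, ParTreePA samples $G_N$ exactly in expected depth $O(\log^3n)$ and expected work $O(n\log^3n)$.

*Proof.* Call the true first $N$ arrivals *early*. Once generated, an early node stays in $\mathcal C$. Its predecessors in its chain and the trigger of that chain are also early. So it is generated within $O(\log n)$ rounds after that trigger, or after the start if there is no trigger.

Follow triggers backwards from an early node. Sibling chains and descent chains alternate. Each sibling chain visited contains a different founder among the node and its ancestors. Hence at most $2m^*$ chains are visited. After $O(m^*\log n)$ rounds, $\mathcal C$ consists of the early nodes, and the algorithm stops within two further rounds. It cannot stop sooner, because a round that generates nothing leaves the state unchanged.

If the last generated member of a chain is in $\mathcal C$, then so are all earlier members. So line 3 generates at most $2N$ nodes. With sorting and prefix sums, a round has depth $O(\log n)$ and work $O(n\log n)$. Lemma 9 completes the proof. ∎

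## 5 Conclusions

With one host per node, preferential attachment can always be parallelized. With two or more, the rejection of duplicates lets the process evaluate arbitrary circuits. Unless $\mathsf P\subseteq\mathsf{RNC}$, the general model of [1] therefore has no generator of polylogarithmic depth and polynomial work. For doubling kernels, the transition occurs exactly at exponent $2/3$.

Our hard kernels are not monotone, and the reduction uses large seed graphs. The lower bound thus says nothing about $f(d)=d^\alpha$ itself or about seeds of constant size. For the narrower class $f(d)=\Theta(d^\alpha)$, the range $2/3<\alpha\le4/5$ remains open. It is also open whether the work of ParGenPA can be made near-linear.
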